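\documentclass[preprint,aps,amsmath,amssymb]{revtex4}

\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Solution of the inverse problem in spherical gravitational wave detectors using three transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Existing methods need at least four transducers on a resonant sphere to reconstruct a gravitational wave of unknown form. We prove that three are enough, and that two are not. The solution is in closed form and uses the splitting of the quadrupole frequencies. For a generic splitting it gives the direction and both waveforms of every wave with some circular polarization, outside at most two directions in the sky. For a splitting with axial symmetry, and either ring of three transducers of the truncated icosahedron configuration, no direction is excepted. In that case almost every linearly polarized wave is also recovered, and we bound the error caused by noise over the whole sky. Without splitting, three transducers generically leave exactly two solutions.
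\end{abstract}

\maketitle

\section{Introduction}

The astronomical value of a gravitational wave signal increases greatly when the position of its source and its polarization are known. A resonant sphere is one of the few instruments that can measure both at a single site.

Spherical antennas go back to Forward in 1971 \cite{forward}. In 1993 Johnson and Merkowitz showed how to read their five quadrupole modes with six radial transducers in the truncated icosahedron (TI) configuration \cite{jm93}, later adopted for SCHENBERG and MiniGRAIL. With five or six outputs the wave's tensor follows from a linear system, and its null eigenvector is the direction of propagation \cite{dt88,maga95,zhou,merk98}.

Lenzi et al.\ lowered the number to four with their method of independent bars, in which the vanishing of the determinant of that tensor replaces one measurement \cite{lenzi}. They left the case of three transducers for future work \cite{lenzi,lenzi07}, and we know of no later solution. Gottardi calculated the antenna patterns of a sphere with three transducers \cite{gottardi}. Foffa and Sturani, whose model includes split modes, concluded that four transducers suffice in principle and that fewer give only some combinations of the wave's components \cite{foffa}.

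That conclusion holds for one instant or one frequency. However, the direction is common to all the frequencies of a signal. Moreover, the quadrupole frequencies of a real sphere are unequal \cite{mj98,lobo}, so the combinations that are measured change across the band.

In this work we use these two facts to solve the inverse problem with three transducers, with no template for the waveforms. We call the procedure the method of twin directions. We prove that the solution is unique (Results 1 and 2), construct it (Sec.~\ref{sec:par}), and prove that it is stable (Result 3). In Sec.~\ref{sec:rel} we show that the third transducer, the splitting and some restriction on the polarization are all necessary.

Several ingredients are borrowed. The combination of three outputs that cancels a wave is the null stream of G\"ursel and Tinto \cite{gt}, who studied separated detectors with time delays. The description of a quadrupole by two axes is due to Maxwell and Sylvester \cite{dennis}. Uniqueness arguments based on the rank of a signal are familiar in array processing \cite{wax}. Lobo observed, for five transducers, that different wave components can appear at different frequencies \cite{lobo}. A frequency dependent response is known to lift sky degeneracies for modelled signals in LISA \cite{marsat}, and the nearly degenerate modes of a cavity have recently been used as an array of detectors \cite{blas}.

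\section{The Method of Twin Directions}

Let $\cT$ be the five-dimensional space of real, symmetric, trace-free tensors, with the product $\mathbf A\cdot\mathbf B=A_{ij}B_{ij}$. Products are extended to complex quantities without conjugation. For two real vectors we write
\begin{equation}
[\mathbf a\mathbf b]=\tfrac12(\mathbf a\otimes\mathbf b+\mathbf b\otimes\mathbf a)-\tfrac13(\mathbf a\cdot\mathbf b)\,\mathbf I .
\end{equation}
Then $[\mathbf a\mathbf b]\cdot\bh=\mathbf a\cdot\bh\mathbf b$ for $\bh$ in $\cT$, and
\begin{equation}\label{norm}
|[\mathbf a\mathbf b]|^2=\tfrac12|\mathbf a|^2|\mathbf b|^2+\tfrac16(\mathbf a\cdot\mathbf b)^2\le\tfrac23|\mathbf a|^2|\mathbf b|^2 .
\end{equation}
No number of transducers distinguishes a direction from its opposite. A \emph{direction} will therefore always be a unit vector up to sign.

\subsection{The Transducers' Responses}

We use the model of Merkowitz and Johnson \cite{mj98}: five quadrupole modes, taken to have equal masses but arbitrary frequencies, coupled to $J$ radial resonators. The bare sphere is described by a symmetric operator $W$ on $\cT$, whose eigenvectors are the mode shapes and whose eigenvalues are the squared mode frequencies. The parameters of the detector are assumed known. Losses are neglected until Sec.~\ref{sec:pure}.

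The transducer at position $\bu_L$ has the tensor $\mathbf D_L=[\bu_L\bu_L]$, and we assume that these tensors are linearly independent. Appendix \ref{app:dyn} shows that the outputs are equivalent, through a known linear filter, to the responses
\begin{equation}\label{resp}
R_L(\omega)=\mathbf D_L\cdot(W-\omega^2)^{-1}\bh(\omega),\qquad L=1,\dots,J,
\end{equation}
where $\bh(\omega)$ is the Fourier transform of the wave's tensor. Here $\omega$ ranges over any band of positive frequencies, from which we remove the finitely many points where the filter or $W-\omega^2$ is singular. For a perfect sphere $W$ is a multiple of the identity, and Eq.~(\ref{resp}) is the model of independent bars up to a scalar factor.

Let $\cK$ be the subspace of $\cT$ orthogonal to all the $\mathbf D_L$. The real tensors that produce no response at the frequency $\omega$ form the space
\begin{equation}
\cK(\omega)=(W-\omega^2)\,\cK ,
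\end{equation}
of dimension $5-J$. For any two distinct frequencies,
\begin{equation}\label{sum}
\cK(\omega)+\cK(\omega')=\cK+W\cK .
\end{equation}

\subsection{The Wave's Tensor}

A plane wave with direction $\bn$, of zenith angle $\beta$ and azimuth $\gamma$, has the tensor $\bh=h_+\be_++h_\times\be_\times$. Here $\be_+=\be_X\otimes\be_X-\be_Y\otimes\be_Y$ and $\be_\times=\be_X\otimes\be_Y+\be_Y\otimes\be_X$, with $(\be_X,\be_Y,\bn)$ orthonormal. These two tensors span the plane $\cP_\bn$ of the elements of $\cT$ that annihilate $\bn$. We need three properties of these planes.

First, a tensor of $\cT$ with two null directions is zero. For $\bn\ne\bmm$ the planes $\cP_\bn$ and $\cP_\bmm$ thus span four dimensions, and both are orthogonal to $[\bn\bmm]$. Hence
\begin{equation}\label{planes}
\cP_\bn\oplus\cP_\bmm=[\bn\bmm]^\perp .
\end{equation}

Second, if the real vectors $\mathbf a$ and $\mathbf b$ have azimuths $\varphi_a$ and $\varphi_b$ in the wave frame, substitution gives
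\begin{equation}\label{contr}
\mathbf a\cdot\bh\mathbf b=|\bn\times\mathbf a|\,|\bn\times\mathbf b|
\left[h_+\cos(\varphi_a+\varphi_b)+h_\times\sin(\varphi_a+\varphi_b)\right].
\end{equation}

Third, let $\mathbf N\ne0$ in $\cT$ have eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ and orthonormal eigenvectors $\mathbf w_i$. The symmetrized product of the vectors
\begin{equation}\label{axes}
\mathbf a_\pm=\sqrt{\lambda_1-\lambda_2}\;\mathbf w_1\pm\sqrt{\lambda_2-\lambda_3}\;\mathbf w_3
\end{equation}
is $\mathbf N-\lambda_2\mathbf I$, so $\mathbf N=[\mathbf a_+\mathbf a_-]$. Their directions, which may coincide, are the Maxwell \emph{axes} of $\mathbf N$ \cite{dennis}. By Eq.~(\ref{contr}), $\mathbf N$ is orthogonal to $\cP_\bn$ if and only if $\bn$ is one of its axes. In particular, the axes are unique.

The semi-minor axis of the polarization ellipse is
\begin{equation}\label{hmin}
h_{\min}(\omega)=\min_\chi\,|h_+(\omega)\cos\chi+h_\times(\omega)\sin\chi| .
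\end{equation}
It is positive exactly when the Stokes parameter of circular polarization, $2\,\Im(\bar h_+h_\times)$, is nonzero. Equivalently, $\Re\,\bh(\omega)$ and $\Im\,\bh(\omega)$ span $\cP_\bn$. We call a wave \emph{elliptical} if this happens on a part of the band with positive measure, however small. The quadrupole radiation of a circular binary that sweeps through the band is elliptical unless the orbit is seen exactly edge-on.

\subsection{The inverse problem}

We say that a wave is \emph{determined} if no other plane wave, of any direction and polarization, produces the same responses. Waves and responses are compared at almost every frequency of the band.

Suppose that $\bh$, from $\bn$, and $\bh'$, from $\bmm\ne\bn$, give equal responses at a frequency where $\bh$ has $h_{\min}>0$. The coefficients of Eq.~(\ref{resp}) are real, so the real and imaginary parts of $\bh-\bh'$ both lie in $\cK(\omega)$. They also lie in the direct sum (\ref{planes}). Their components in $\cP_\bn$ are $\Re\,\bh$ and $\Im\,\bh$, which are independent. Therefore
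\begin{equation}\label{dim}
\dim\left(\cK(\omega)\cap[\bn\bmm]^\perp\right)\ge2 .
\end{equation}

Now take $J=3$. Then $\cK(\omega)$ is a plane, and by Eq.~(\ref{dim}) all of it is orthogonal to $[\bn\bmm]$. For an elliptical wave this holds at two distinct frequencies, and Eq.~(\ref{sum}) gives
\begin{equation}\label{key}
[\bn\bmm]\perp\cK+W\cK .
\end{equation}
The waveforms have dropped out of this condition.

We call the splitting \emph{generic} when
\begin{equation}\label{generic}
\dim(\cK+W\cK)=4 .
\end{equation}
This means that the $3\times2$ block of $W$ that maps $\cK$ to $\cK^\perp$ has rank two. Since that block of a symmetric operator is arbitrary, Eq.~(\ref{generic}) holds, for any given positions, for all $W$ outside a proper algebraic subset. The space $\cK+W\cK$ then has a single normal, whose axes we denote by $\bp_1$ and $\bp_2$. Equation (\ref{key}) forces
\begin{equation}\label{pair}
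\{\bn,\bmm\}=\{\bp_1,\bp_2\}.
\end{equation}

It remains to compare two waves from the same direction $\bn$. If their responses agree, they can differ only at frequencies where $\cP_\bn\cap\cK(\omega)\neq\{0\}$. Suppose there are two such frequencies. By Eqs.~(\ref{sum}) and (\ref{generic}) we have $\cK(\omega)\cap\cK(\omega')=\{0\}$, so the two intersections span $\cP_\bn$. Thus $\cP_\bn$ is contained in $\cK+W\cK$, and $\bn$ is an axis of its normal. We have proved the following.

\medskip\noindent
\textbf{Result 1.} \emph{On a sphere with generic splitting, three transducers determine every elliptical wave whose direction is not $\bp_1$ or $\bp_2$. These two directions depend only on the detector.}

\section{The astrophysical parameters}\label{sec:par}

We now obtain $\beta$, $\gamma$, $h_+$ and $h_\times$ from the vector $\mathbf R=(R_1,R_2,R_3)$.

\subsection{The direction of the wave}

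Let $\mathbf K_1(\omega)$ and $\mathbf K_2(\omega)$ be a basis of $\cK(\omega)$. We define the \emph{twin} of a direction $\bmm$ as
\begin{equation}\label{twin}
\bmm^\star(\omega)=\mathbf K_1(\omega)\bmm\times\mathbf K_2(\omega)\bmm .
\end{equation}
A change of basis only rescales it. It vanishes exactly when $\cP_\bmm\cap\cK(\omega)\ne\{0\}$, that is, when some polarization from $\bmm$ produces no response.

The tensor $[\bmm\bmm^\star]$ is orthogonal to both $\cP_\bmm$ and $\cK(\omega)$. A wave from $\bmm$ can therefore reproduce the responses of $\bh$ at the frequency $\omega$ only if
\begin{equation}\label{null}
\bmm\cdot\bh(\omega)\,\bmm^\star(\omega)=0 .
\end{equation}
If $\bmm^\star\ne0$ this is also sufficient, because $\cP_\bmm+\cK(\omega)$ then has dimension four.

At a frequency of the band, form from the data
\begin{equation}\label{N}
\mathbf c=\Re\,\mathbf R\times\Im\,\mathbf R,\qquad
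\mathbf N(\omega)=(W-\omega^2)^{-1}\sum_{L=1}^3c_L\mathbf D_L .
\end{equation}
The vector $\mathbf c$ is nonzero exactly when $h_{\min}>0$ and $\bn^\star\ne0$, and then $\mathbf N\ne0$. By construction $\mathbf N$ is orthogonal to $\cK(\omega)$. Also $\mathbf N\cdot\bh=\mathbf c\cdot\mathbf R=0$, so $\mathbf N$ is orthogonal to $\Re\,\bh$ and $\Im\,\bh$, hence to $\cP_\bn$. It follows that
\begin{equation}
\mathbf N(\omega)\propto[\bn\,\bn^\star(\omega)] .
\end{equation}
Equation (\ref{axes}) applied to $\mathbf N(\omega)$ thus returns the true direction and its twin.

Repeat this at a second frequency with $\mathbf c\neq0$. If the two pairs of axes were equal, $\mathbf N(\omega)$ would be orthogonal to the space (\ref{sum}), and $\bn$ would be $\bp_1$ or $\bp_2$. Under the hypotheses of Result 1, therefore, \emph{the wave's direction is the only axis common to the two tensors}. It is found by diagonalizing two $3\times3$ matrices, with no search over the sky.

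\subsection{The polarization amplitudes}

With $\bn$ known, define the real $3\times2$ matrix $F_{LA}=\mathbf D_L\cdot(W-\omega^2)^{-1}\be_A$, where $A=+,\times$. The proof of Result 1 shows that it has rank two at all frequencies but at most one. Hence
\begin{equation}
\begin{bmatrix}h_+(\omega)\\ h_\times(\omega)\end{bmatrix}=(F^TF)^{-1}F^T\,\mathbf R(\omega).
\end{equation}
This includes the frequencies at which the polarization is linear.

\section{Applying the method to a ring of transducers}

A symmetric layout removes the exception in Result 1. Place the transducers at the azimuths $0^\circ$, $120^\circ$ and $240^\circ$, with a common zenith angle $\theta$ such that
\begin{equation}\label{ring}
0<\theta<90^\circ,\qquad \cos^2\theta\ne\tfrac13 .
\end{equation}
The Gram matrix of the $\mathbf D_L$ has the eigenvalues $2g$, $1-g$ and $1-g$, where $g=(3\cos^2\theta-1)^2/4$, so these tensors are independent. The TI configuration consists of two such rings, turned by $60^\circ$ relative to each other, with $\tan\theta=3\mp\sqrt5$ ($\theta\simeq37.38^\circ$ and $79.19^\circ$).

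Let the splitting be symmetric about the vertical axis $\be_z$, as for an ideal vertical suspension hole. We represent tensors by their quadratic forms. Then $W$ has an eigenvalue $\omega_0^2$ on $2z^2-x^2-y^2$, an eigenvalue $\omega_1^2$ on $zx$ and $zy$, and an eigenvalue $\omega_2^2$ on $x^2-y^2$ and $xy$. We require only $\omega_1\ne\omega_2$.

Consider the forms
\begin{equation}\label{forms}
Q_1=x^2-y^2-\tau zx,\qquad Q_2=2xy+\tau zy .
\end{equation}
Since $Q_1+iQ_2=(x+iy)^2-\tau z(x-iy)$, for $\tau=\tan\theta$ both vanish at the three transducers, and so they span $\cK$. Applying $W-\omega^2$, we find that they span $\cK(\omega)$ for
\begin{equation}\label{tau}
\tau(\omega)=\tan\theta\;\frac{\omega_1^2-\omega^2}{\omega_2^2-\omega^2}.
\end{equation}
This function is one-to-one and nonzero on the band, from which $\omega_1$ and $\omega_2$ have been removed.

Take for $\mathbf K_i(\omega)$ the Hessian matrix of $Q_i$. The twin of $\bmm=(x,y,z)$ is then $\nabla Q_1\times\nabla Q_2$, or
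\begin{equation}\label{twinring}
\bmm^\star=\bv_0+\tau\bv_1+\tau^2\bv_2 ,
\end{equation}
with
\begin{equation}\label{vs}
\bv_0=4s^2\,\be_z,\qquad \bv_1=2\,(x^2-y^2,\,-2xy,\,0),\qquad \bv_2=z\,\tilde\bmm .
\end{equation}
Here $s=(x^2+y^2)^{1/2}$, and $\tilde\bmm=(x,y,-z)$ is the mirror image of $\bmm$. Note that $|\bv_1|=2s^2$ and $\bv_0\cdot\bv_1=0$.

\subsection{Case 1: pure signal}\label{sec:pure}

As $\tau$ varies, the forms (\ref{forms}) span $[\be_z\be_z]^\perp$. The splitting is thus generic, with $\bp_1=\bp_2=\be_z$. Equation (\ref{pair}) has no solution with $\bn\ne\bmm$, so the direction of an elliptical wave is always unique. The waveforms are unique also for $\bn=\be_z$, because $\be_z^\star=-\tau^2\be_z\ne0$.

We turn to a linearly polarized wave $\bh=f(\omega)\,\be$, where $\be\neq0$ is a fixed real tensor in $\cP_\bn$ and $f$ is nonzero on a set of positive measure. Assume $\bn\ne\be_z$. If a wave from $\bmm\ne\bn$ gives the same responses, Eq.~(\ref{null}) holds for infinitely many values of $\tau$. Therefore
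\begin{equation}\label{three}
\bv_j\cdot\be\bmm=0,\qquad j=0,1,2 .
\end{equation}
The vector $\be\bmm$ is nonzero and perpendicular to $\bn$. There are three possibilities.

(i) If $\bmm=\be_z$, the equation with $j=2$ gives $e_{zz}=0$.

(ii) If $\bmm$ is neither vertical nor horizontal, $\bv_0$ and $\bv_2$ span the vertical plane through $\bmm$, and $\be\bmm$ is normal to it. This plane then contains $\bn$, so it is spanned by $\bn$ and $\bmm$. Hence $\be$ maps the whole plane, including $\be_z$, to its normal. Again $e_{zz}=0$.

(iii) If $\bmm$ is horizontal, with azimuth $\mu$, then $\be\bmm$ is normal to the plane of $\be_z$ and $\bv_1$, and $\bn$ lies in that plane. As $\bv_1$ has azimuth $-2\mu$, we get $\gamma=-2\mu$ modulo $180^\circ$. This leaves two choices of $\bmm$. For each, the equation with $j=0$ requires $\be_z\cdot\be\bmm=0$.

We have at most three alternative conditions on $\be$. By Eq.~(\ref{contr}), each fixes $\be$ up to a factor. For any other $\be$ the direction is unique, and the waveforms are unique as in Result 1. In conclusion:

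\medskip\noindent
\textbf{Result 2.} \emph{On an axially symmetric sphere with $\omega_1\ne\omega_2$, a ring of three transducers obeying Eq.~(\ref{ring}) determines every elliptical wave from every direction. From each direction off the axis it also determines all linearly polarized waves, except for at most three polarization states.}
\medskip

Losses do not affect this result when the polarization state is constant, that is, when $\bh=f(\omega)\,\be$ with a fixed complex $\be$. Axially symmetric damping turns Eq.~(\ref{tau}) into a nonconstant complex rational function. Equation (\ref{null}) remains necessary, and so does Eq.~(\ref{three}). For real $\be$ the argument above is unchanged. If $\Re\,\be$ and $\Im\,\be$ span $\cP_\bn$, Eqs.~(\ref{three}) and (\ref{contr}) give $\bn\times\bv_j=0$ for all $j$. Since $\bv_0\perp\bv_1$, this forces $s=0$ and then $\bn=\be_z=\bmm$, a contradiction. Finally, $\bn^\star$ is a nonzero polynomial in $\tau$, so the waveforms are still unique.

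If the symmetry is only approximate, Result 1 applies, because Eq.~(\ref{generic}) is an open condition. By Eq.~(\ref{axes}), both $\bp_1$ and $\bp_2$ then stay close to the vertical.

As an illustration, take the direction $(\beta,\gamma)=(30^\circ,75^\circ)$ used in Ref.~\cite{lenzi} and the ring with $\tan\theta=3+\sqrt5$. Equation (\ref{twinring}) places the twin at about $(55.4^\circ,152.3^\circ)$ when $\tau=1$, and at about $(73.8^\circ,50.8^\circ)$ when $\tau=-1$. Only the true direction appears at both frequencies. On a perfect sphere $\tau=\tan\theta$ throughout the band, and the twin stays at about $(27.5^\circ,265.5^\circ)$.

\subsection{Case 2: signal plus noise}

Let the data be $\mathbf R[\bh]+\boldsymbol\nu$ in a finite set of frequency bins, where $\mathbf R[\bh]$ is given by Eq.~(\ref{resp}). The noise $\boldsymbol\nu$ has a positive definite covariance $\Sigma(\omega)$ in each bin, with any correlation between the transducers. We measure misfits with
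\begin{equation}
\|\mathbf R\|^2=\sum_\omega\|\mathbf R\|_\omega^2,\qquad
\|\mathbf R\|_\omega^2=\mathbf R(\omega)^\dagger\,\Sigma(\omega)^{-1}\mathbf R(\omega).
\end{equation}

Let $\Pi_\omega$ be the orthogonal projector onto $\cK(\omega)^\perp$. Let $\sigma(\omega)$ be the smallest number for which $|\Pi_\omega\mathbf k|\le\sigma\|\mathbf R[\mathbf k]\|_\omega$ for all complex tensors $\mathbf k$. It is finite because the response is one-to-one on $\cK(\omega)^\perp$, and it is the strain noise of the noisiest measured component. We define $\kappa$ as the least eigenvalue of the matrix
\begin{equation}\label{moment}
G_{jk}=\sum_\omega\frac{h_{\min}^2}{\sigma^2}\,\frac{\tau^{j+k}}{(4+\tau^2)^2},\qquad j,k=0,1,2 .
\end{equation}
A nonzero quadratic has at most two roots, so $\kappa>0$ as soon as $h_{\min}>0$ in three bins. For a given wave shape, $\sqrt\kappa$ is proportional to the amplitude signal-to-noise ratio.

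Let $\bh'$ be any wave from a direction $\bmm$ that makes an angle $\alpha$ with $\bn$. The tensor $[\bmm\bmm^\star]$ is orthogonal to $\bh'$ and to $\cK(\omega)$. Hence, using Eq.~(\ref{norm}),
\begin{equation}\label{step1}
|\bmm\cdot\bh\bmm^\star|=\left|[\bmm\bmm^\star]\cdot\Pi_\omega(\bh-\bh')\right|
\le\sqrt{\tfrac23}\;|\bmm^\star|\,\sigma\,\|\mathbf R[\bh-\bh']\|_\omega .
\end{equation}
By Eqs.~(\ref{contr}) and (\ref{hmin}), the left side is at least $h_{\min}\sin\alpha\,|\bn\times\bmm^\star|$. On the right side, the Cauchy--Schwarz inequality and $s^4+z^2\le1$ give
\begin{equation}
|\bmm^\star|\le s^2\sqrt{16+4\tau^2}+|z|\,\tau^2\le\sqrt{16+4\tau^2+\tau^4}\le4+\tau^2 .
\end{equation}
We square Eq.~(\ref{step1}), insert Eq.~(\ref{twinring}) and sum over the bins:
\begin{equation}\label{step2}
\|\mathbf R[\bh-\bh']\|^2\ge\tfrac32\sin^2\alpha\sum_{j,k}G_{jk}\,(\bn\times\bv_j)\cdot(\bn\times\bv_k)
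\ge\tfrac32\,\kappa\sin^2\alpha\sum_j|\bn\times\bv_j|^2 .
\end{equation}

For orthonormal $\mathbf a$ and $\mathbf b$ one has $|\bn\times\mathbf a|^2+|\bn\times\mathbf b|^2\ge1$. The last sum is therefore at least $4s^4+z^2r^2$, where $r=|\bn\times\tilde\bmm|\le1$. The sine of the angle between two directions obeys the triangle inequality. Passing through $\tilde\bmm$, we get $\sin\alpha\le r+2s$ and $\sin\beta\le r+s$. If $s^2\ge1/2$, then $4s^4+z^2r^2\ge1$. Otherwise $z^2>1/2$ and
\begin{equation}
4s^4+z^2r^2\ge\tfrac14\left[(2s)^4+r^4\right]\ge\tfrac1{32}(r+2s)^4 .
\end{equation}
In both cases the sum is at least $\max(\sin\alpha,\sin\beta)^4/32$, and Eq.~(\ref{step2}) becomes
\begin{equation}\label{sep}
\|\mathbf R[\bh-\bh']\|^2\ge\frac{3\kappa}{64}\,\sin^2\alpha\,\max(\sin\alpha,\sin\beta)^4 .
\end{equation}
If $\bh'$ fits the data at least as well as $\bh$, then $\|\mathbf R[\bh-\bh']\|\le2\|\boldsymbol\nu\|$. This proves the next statement.

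\medskip\noindent
\textbf{Result 3.} \emph{For the detector of Result 2 and a wave with $\kappa>0$, any wave that fits the data at least as well as the true one has an error $\alpha$ in direction such that}
\begin{equation}\label{bound}
\sin\alpha\le\min\left(\frac{\epsilon}{\sin^2\beta},\;\epsilon^{1/3}\right),\qquad
\epsilon=\frac{16\,\|\boldsymbol\nu\|}{\sqrt{3\kappa}} .
\end{equation}

The bound holds for each realization of the noise and involves no expansion in small errors, so it also controls distant maxima of the likelihood. For independent complex Gaussian noise in $M$ bins it covers the maximum likelihood estimate, and $2\|\boldsymbol\nu\|^2$ has a $\chi^2$ distribution with $6M$ degrees of freedom. Errors of the model, such as losses or imperfect symmetry, may be counted as part of $\boldsymbol\nu$.

Off the axis the bound falls as the inverse of the signal's amplitude. The exponent $1/3$ matters only near the axis, and it cannot be improved uniformly over the sky. To see this, take $\bn=\tilde\bmm$ with $s\to0$, keeping $h_+$ and $h_\times$ fixed. Then $\alpha\simeq2s$, $|\bn\times\bmm^\star|=O(s^2)$ and $|\bmm^\star|\to\tau^2$. The distance of $\bh$ from the complex span of $\cP_\bmm$ and $\cK(\omega)$ is $|\bmm\cdot\bh\bmm^\star|/|[\bmm\bmm^\star]|=O(\alpha^3)$, so some wave from $\bmm$ has a misfit of that order.

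\section{Relation between the method of twin directions and the method of independent bars}\label{sec:rel}

The method of independent bars describes a perfect sphere. There $\cK(\omega)=\cK$, and the twin does not depend on the frequency. Take three transducers and an elliptical wave with $\bn^\star\ne0$. By Eq.~(\ref{dim}), a second solution $\bmm$ must be perpendicular to $\mathbf K_1\bn$ and $\mathbf K_2\bn$, so it lies along $\bn^\star$. Conversely, if this direction differs from $\bn$ and its own twin is nonzero, that twin lies along $\bn$, and Eq.~(\ref{null}) holds for every wave from $\bn$. Appendix \ref{app:twin} shows that these conditions are met for almost all $\bn$. Thus \emph{on a perfect sphere three transducers leave exactly two solutions for an elliptical wave from almost every direction, wherever they are placed}. The splitting in Results 1 and 2 is indispensable.

With four transducers $\cK$ is spanned by one tensor $\mathbf K$. Equation (\ref{dim}) is then impossible, so the direction of an elliptical wave is unique. For linear polarization the determinant condition of Ref.~\cite{lenzi} does not ensure this. For $\be$ in $\cP_\bn$ with eigenvalues $0$ and $\pm1$, the identity $\det\mathbf A=\frac13\mathrm{tr}\,\mathbf A^3$ on $\cT$ gives
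\begin{equation}
\det(\be+t\mathbf K)=t\left[-\bn\cdot\mathbf K\bn+t\,\mathrm{tr}(\be\mathbf K^2)+t^2\det\mathbf K\right].
\end{equation}
The six TI axes are equiangular. If transducers 5 and 6, say, are missing, then $\mathbf K=\bu_5\otimes\bu_5-\bu_6\otimes\bu_6$ and $\det\mathbf K=0$. For almost every $\bn$ and $\be$ there is a second root, $t=\bn\cdot\mathbf K\bn/\mathrm{tr}(\be\mathbf K^2)$. The wave $f(\omega)(\be+t\mathbf K)$ has another direction and the same responses. So \emph{four TI transducers on a perfect sphere fail for almost every linearly polarized wave}, while the ring of Result 2 succeeds for almost every one.

Some waves must be excepted whenever $J\le4$, for any $W$. Choose $\mathbf K\ne0$ in $\cK$. The tensors orthogonal to $\mathbf K$ and $W\mathbf K$ form a space of dimension at least three. The determinant is an odd function, so this space contains a nonzero tensor of zero determinant. By Eq.~(\ref{axes}), its axes $\bn$ and $\bmm$ are distinct. Equation (\ref{planes}) then writes $f(\omega)(W-\omega^2)\mathbf K$, for any $f$, as the difference of a wave from $\bn$ and a wave from $\bmm$. These have equal responses.

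Finally, \emph{two transducers are insufficient for any $W$}. Fix one frequency. The $2\times2$ response matrix for the direction $\bmm$ is singular only if $\bmm$ is an axis of a nonzero tensor in the plane $\cK(\omega)^\perp$. Up to a factor these tensors form a one-parameter family, so their axes fill a semialgebraic set of dimension at most one. For any other $\bmm$, the determinant of the response matrix is a nonzero rational function of $\omega$. A wave from $\bmm$ can then match arbitrary data at all but finitely many frequencies, so almost no direction can be excluded.

\section{Summary}

We have solved the inverse problem for a spherical detector with three transducers, one fewer than earlier methods require and the least number possible for unknown waveforms. At each frequency the data give two directions, the true one and its twin. The splitting of the modes makes the twin move with the frequency while the true direction stays fixed.

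For generic splitting this determines every elliptical wave outside at most two directions. For one ring of the TI configuration on an axially symmetric sphere it determines all elliptical waves and almost all linearly polarized ones. For that ring, Eq.~(\ref{bound}) limits the error in direction for any noise.

These statements concern a single plane wave of general relativity and a calibrated five-mode model. They do not imply that three transducers are as sensitive as six. Equation (\ref{bound}) is a worst-case bound, and $\kappa$ is small unless the signal has circular polarization over a range of frequencies in which $\tau$ changes appreciably. We have not evaluated the typical accuracy for the noise of a particular antenna.

\appendix

\section{}\label{app:dyn}

Here we derive Eq.~(\ref{resp}). Collect the five mode amplitudes in a tensor $\mathbf X$, normalized so that the radial displacement of the surface at $\bu$ is $\bu\cdot\mathbf X\bu$. The resonator $L$ has mass $M_L$, spring constant $k_L$ and output $q_L$, its displacement relative to the surface. In this notation the equations of motion of Ref.~\cite{mj98} read
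\begin{align}
(W-\omega^2)\mathbf X&=-\eta\,\omega^2\bh+\frac1{M_s}\sum_{L'}k_{L'}q_{L'}\mathbf D_{L'},\label{eom1}\\
(k_L-M_L\omega^2)\,q_L&=M_L\omega^2\,\mathbf D_L\cdot\mathbf X ,\label{eom2}
\end{align}
where $M_s$ is an effective mass and $\eta\ne0$ is an effective length of the sphere. We solve Eq.~(\ref{eom1}) for $\mathbf X$, contract with $\mathbf D_L$ and use Eq.~(\ref{eom2}):
\begin{equation}
\eta\,\omega^2R_L=\left(1-\frac{k_L}{M_L\omega^2}\right)q_L
+\frac1{M_s}\sum_{L'}\left[\mathbf D_L\cdot(W-\omega^2)^{-1}\mathbf D_{L'}\right]k_{L'}q_{L'} .
\end{equation}
The matrix acting on the outputs is rational in $\omega$ and tends to the identity as $\omega\to\infty$. It is therefore finite and invertible except at finitely many frequencies. The interaction of the transducers through the sphere is included exactly, and they need not be identical.

\section{}\label{app:twin}

For three transducers on a perfect sphere, Eq.~(\ref{twin}) defines a quadratic map $\bn\mapsto\bn^\star$. We show that the polynomials $(\bn^\star)^\star$ and $\bn\times\bn^\star$ do not vanish identically. They are then nonzero almost everywhere, as Sec.~\ref{sec:rel} requires.

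It is enough to find a direction $\bp$ with $[\bp\bp]\perp\cK$ and $\bp^\star\ne0$. Indeed, $\bp$ is then perpendicular to $\mathbf K_1\bp$ and $\mathbf K_2\bp$, so $\bp^\star$ is a nonzero multiple of $\bp$ and $(\bp^\star)^\star\ne0$. If $\bn\times\bn^\star$ vanished identically, we would have $\bn\cdot\mathbf K_1\bn=0$ for all $\bn$ near $\bp$, and hence $\mathbf K_1=0$, which is false.

Suppose first that the $\bu_L$ lie in a plane through the center, and let $\bp$ be its normal. Then $\cK$ consists of the tensors $[\bp\mathbf a]$ with $\mathbf a\perp\bp$, all orthogonal to $[\bp\bp]$. Since $[\bp\mathbf a]\,\bp=\mathbf a/2$, we have $\bp^\star\ne0$.

Otherwise the $\bu_L$ are the vertices of a spherical triangle, and each satisfies $[\bu_L\bu_L]\perp\cK$. We have $\bu_1^\star=0$ only if a nonzero element of $\cP_{\bu_1}$ is orthogonal to $\mathbf D_2$ and $\mathbf D_3$. By Eq.~(\ref{contr}), this requires a right angle at $\bu_1$. With three right angles the $\bu_L$ would be mutually perpendicular, giving $\mathbf D_1+\mathbf D_2+\mathbf D_3=0$ against our assumption. One of the vertices therefore serves as $\bp$.

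\end{document}
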